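\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Degrees of Invariants in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{que}[theorem]{Question}
\newtheorem{exa}[theorem]{Example}
\newcommand{\demo}{\noindent{\bf Proof. }}
\newcommand{\edemo}{\quad\mbox{$\Box$}\medskip}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\maketitle

\section{Introduction}

In what follows $k$ is an algebraically closed field, $G$ is a reductive group or a finite group scheme over $k$, and $V$ is a $G$-module of finite dimension $n$. The algebra of invariants $k[V]^G$ is finitely generated. We ask in which degrees its generators lie.

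\begin{dfn}
$\beta(G,V)$ is the least $D$ such that $k[V]^G$ is generated by invariants of degree at most $D$.
\end{dfn}

\begin{dfn}
$\sigma(G,V)$ is the least $D$ such that the homogeneous invariants of degrees $1,\dots,D$ have the same common zeros as all homogeneous invariants of positive degree.
\end{dfn}

Background on invariants can be found in \cite{DK}, and on group schemes and their modules in \cite{J}. Our subject is the following question. To our knowledge both of its parts have been open.

\begin{que}\label{mainque}
Let ${\rm char}\,k=p>0$.
\begin{enumerate}
\item If $G$ is reductive, is $\beta(G,V)$ bounded by a polynomial in $n$ and $\sigma(G,V)$?
\item If $G$ is a finite group scheme of order $|G|=\dim k[G]$, is $\beta(G,V)$ bounded by a polynomial in $n$ and $|G|$?
\end{enumerate}
\end{que}

Each part asks whether a hypothesis can be removed from a well-known theorem. The first of these theorems improves an earlier bound of Popov \cite{P}.

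\begin{theorem}[Derksen \cite{D}]\label{derksen}
If ${\rm char}\,k=0$ and $G$ is reductive, then
$$\beta(G,V)\le\max\{2,\ \tfrac38\,n\,\sigma(G,V)^2\}.$$
\end{theorem}

\begin{theorem}[Symonds \cite{S}]\label{symonds}
If $G$ is a nontrivial finite group and $n\ge2$, then in any characteristic $\beta(G,V)\le n(|G|-1)$.
\end{theorem}

There are further positive results in characteristic $p$. Derksen and Makam \cite{DM1} obtained polynomial bounds for invariants and semi-invariants of quivers, where $k[V]$ has a good filtration. Kemper, Liedtke and Ott \cite{KLO} proved $\beta(G,V)\le|G|$ for linearly reductive finite group schemes.

The lower bounds known to us do not conflict with a positive answer. For a finite group of order divisible by $p$, the number $\beta$ can grow linearly with $n$ \cite{R}, and it is also unbounded for certain infinitesimal group schemes \cite{KLO}. The singly exponential lower bounds of \cite{DM2} are in characteristic zero, where Theorem \ref{derksen} holds.

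We answer both parts of Question \ref{mainque} negatively, for every prime $p$. The main result is Theorem \ref{main}. It gives modules $V$ over $G=\SL_2^r$, for arbitrarily large $r$, with the following properties:
\begin{enumerate}
\item the weights are bounded in terms of $p$, and $n=O(r^{p+2})$;
\item $\sigma(G,V)\le2^{O(r^2)}$;
\item $\beta(G,V)\ge2^{2^{\varepsilon r}}$, where $\varepsilon>0$ is a constant.
\end{enumerate}
The same theorem shows that $\beta$ can grow faster than any prescribed power of $n$ while the group is fixed and $\sigma$ stays bounded. In Section 3 we treat finite group schemes. Already in height one, $\beta$ can be doubly exponential in $n$, and we prove an upper bound of the same order.

One ingredient appears in the paper of Artamonov and Totok \cite{AT} on pointed Hopf algebras. There each layer of the coradical filtration acts by derivations on the subalgebra fixed by the earlier layers. In characteristic $p$ these derivations kill $p$-th powers, and integrality over the invariants follows. Their Example 3.1 shows the other side of this mechanism, in characteristic zero: a derivation with values in a square-zero ideal can have a very small kernel.

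We too use the fact that derivations kill $p$-th powers. The $p$-th powers give a large ring of scalars on which the Hopf algebra acts trivially. Over this ring, the invariants that are linear in some auxiliary variables solve a system of linear equations, and we arrange that this is a system of our choice.

Several other ideas are borrowed. The system we choose is that of Mayr and Meyer \cite{MM}, whose examples were used by McCullough and Peeva \cite{MP} to disprove a different degree bound. We pass from a subgroup to a reductive group by the transfer principle \cite{G}, which also underlies the lower bounds of \cite{DM2}. Kemper \cite{Ke} used non-split extensions to produce invariant rings of reductive groups that are not Cohen--Macaulay. Our estimate for $\sigma$ combines arguments of Derksen \cite{D} and Haboush \cite{Ha}.

\section{The main theorem}

From now on ${\rm char}\,k=p>0$. The letter $C$ denotes absolute constants, and $c$ denotes constants depending only on $p$. Their values may change from line to line. We need two facts about polynomial ideals, both valid in any characteristic.

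\begin{theorem}[\cite{MM}, \cite{BS}]\label{mm}
For all $m\ge1$ and $d\ge2$ there are polynomials $f_0,\dots,f_s$ in $Cm$ variables, $s\le Cm$, each a difference of two monomials of degree at most $Cd$, such that $f_0\in(f_1,\dots,f_s)$ and every representation $f_0=\sum_{i\ge1}g_if_i$ has $\max\deg g_i\ge d^{2^m}$.
\end{theorem}

\begin{theorem}[\cite{Ko}]\label{kollar}
Let polynomials $q_j$ in $N\ge2$ variables have degree at most $D$, where $D\ge3$, and generate the unit ideal. Then $1=\sum a_jq_j$ with $\deg a_j\le D^N$.
\end{theorem}

We first turn these facts into a statement about a matrix with linear entries. Write $\ell(h)$ for the first coordinate of a vector $h$.

\begin{prop}\label{matrix}
For all $m\ge1$ and $d\ge2$ there are integers $3\le a\le Cm$ and $b,b'\le Cmd$, with $a$ depending only on $m$, and $b'\times b$ matrices $L_1,\dots,L_a$ over $k$ with the following properties. Put
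$$k[t]=k[t_2,\dots,t_a],\qquad t_1=1,\qquad L(t)=t_1L_1+\dots+t_aL_a.$$
\begin{enumerate}
\item The system $L(t)h=0$ has a solution $h\in k[t]^b$ with $\ell(h)=1$.
\item If the first coordinates of some solutions of degree at most $D$ generate the unit ideal of $k[t]$, then $D\ge d^{2^m}$.
\end{enumerate}
\end{prop}
\demo
Apply Theorem \ref{mm} with a parameter $m'$ in place of $m$, and call the variables $t_2,\dots,t_a$. Since $a$ grows linearly with $m'$, we can take for $m'$ a constant multiple of $m$ such that $2^{m'}\ge2^ma$. Consider the equation
$$g_0f_0=g_1f_1+\dots+g_sf_s,$$
with $g_0$ as the first unknown. For each monomial $t_{i_1}\cdots t_{i_e}$ of each $f_j$, introduce new unknowns for
$$t_{i_1}g_j,\quad t_{i_1}t_{i_2}g_j,\quad\dots,\quad t_{i_1}\cdots t_{i_e}g_j.$$
Each of them is tied to its predecessor by an equation $h'=t_ih''$, and the original equation becomes one with constant coefficients. This gives a system $L(t)h=0$ of the required size that satisfies property 1.

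In the situation of property 2, put $D_1=\max(D,3)$. By Theorem \ref{kollar}, a combination of the given solutions has $g_0=1$ and degree at most $D_1^{a-1}+D\le D_1^a$. Hence $D_1^a\ge d^{2^{m'}}$. So $D_1\ge d^{2^m}\ge4$, and $D=D_1$.
\edemo

A derivation kills $p$-th powers. The next identity, due to Hochschild \cite{Ho}, shows how it also produces them.

\begin{lem}\label{hoch}
Let $u$ be a derivation of a commutative $k$-algebra with $u^p=0$. Then for every element $z$,
$$u^{p-1}\bigl(z^{p-1}u(z)\bigr)=-u(z)^p.$$
\end{lem}
\demo
Work first in $\mathbb Z[z_0,z_1,\dots]$ with $u(z_j)=z_{j+1}$. A monomial $\prod z_j^{e_j}$ with $\sum e_j=\sum je_j=p$ occurs in $u^p(z_0^p)$ with coefficient
$$\frac{p!}{\prod e_j!}\cdot\frac{p!}{\prod(j!)^{e_j}}.$$
The first factor is divisible by $p$ except for the monomial $z_1^p$. The second is divisible by $p$ except for $z_0^{p-1}z_p$. Dividing by $p$, we get
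$$u^{p-1}(z_0^{p-1}z_1)\equiv z_0^{p-1}z_p+(p-1)!\,z_1^p\pmod p.$$
Now substitute $z_j=u^j(z)$.
\edemo

Fix $m$, $d$ and the data of Proposition \ref{matrix}. Put
$$I=\{0,\infty,1,\dots,a\},\qquad r=a+2,\qquad G=\prod_{i\in I}G_i,\qquad G_i=\SL_2.$$
Let $\Gamma\cong\alpha_p^r$ be the product of the subgroup schemes of $G_i$ formed by the matrices $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ with $s^p=0$. A $\Gamma$-module is the same as a module over the connected Hopf algebra
$$H=k[u_i:i\in I]/(u_i^p:i\in I),\qquad \Delta(u_i)=u_i\otimes1+1\otimes u_i.$$
The $u_i$ act on algebras by derivations, and the invariants are their common kernel. For an $H$-module $Y$ we put
$$Y^{[i]}=\{y\in Y : u_jy=0\ \mbox{ for all } j\ne i\}.$$

We say that a $G$-module has {\it degree at most $e$} if its matrix coefficients are polynomials of degree at most $e$ in the $4r$ matrix entries. This property passes to subquotients, direct sums and duals.

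Let $E_i$ be the standard module of $G_i$, let $E_i^F$ be its Frobenius twist, and put $P=\bigoplus_i(E_i\oplus E_i^F)$.

\begin{prop}\label{transfer}
For every $G$-module $U$ we have $\beta(G,P\oplus U)\ge\beta(\Gamma,U)$.
\end{prop}
\demo
On $E_i\oplus E_i^F$ there is the invariant $\delta_i(v,w)=v_1^pw_2-v_2^pw_1$. The equations $\delta_i=1$, $i\in I$, define a smooth subvariety $X\subset P$. Let $o\in X$ be the point with $v=(1,0)$ and $w=(0,1)$ in every summand. Then $X$ is the orbit of $o$, and the scheme-theoretic stabilizer of $o$ is $\Gamma$. So $X\cong G/\Gamma$. By Frobenius reciprocity, evaluation at $o$ identifies $k[X\times U]^G$ with $k[U]^\Gamma$.

The maps $(v,w)\mapsto(v,w/\delta_i)$ give an equivariant retraction of the open set $\prod\delta_i\ne0$ onto $X$. Pull back an invariant on $X\times U$ along this retraction and multiply it by a large power of $\prod\delta_i$. The result is an invariant on $P\oplus U$ that extends the given one. Thus evaluation at $o$ maps $k[P\oplus U]^G$ onto $k[U]^\Gamma$, and it does not raise degrees.
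\edemo

It remains to write the system $L(t)h=0$ into the action of $H$ on a module $U$ that extends to $G$. We build $U$ from two modules $N$ and $Q$.

Let $M_i=\End(S^{p-1}E_i)$. The module $S^{p-1}E_i$ is free over $k[u_i]/(u_i^p)$, and therefore so is $M_i$. The trace is a nonzero invariant functional on $M_i$. Hence we can choose a free basis in which one member has trace $1$ and the others have trace $0$. Let $M_i'$ be the $H$-submodule generated by the latter. Put
$$N=\Bigl\{(n_i)\in\bigoplus_{i\in I}M_i : \tr n_i \mbox{ does not depend on } i\Bigr\}.$$
This is a $G$-module. It contains the submodules $K_i=\ker\tr\subset M_i$.

Let $y\in N$ be the tuple of the chosen basis elements of trace $1$, and put
$$z_{i,s}=u_i^sy\quad(1\le s\le p-1),\qquad x_i=z_{i,1}.$$
Then $u_jz_{i,s}=0$ for $j\ne i$, and $K_i$ is the direct sum of $M_i'$ and the span of the $z_{i,s}$. As an $H$-module,
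\begin{equation}\label{split}
N=N'\oplus\bigoplus_iM_i',
\end{equation}
where $N'$ has the basis $y$, $z_{i,s}$. Let
$$Z_i=\{\lambda^p:\lambda\in K_i\}\subset S^pN.$$
This is a $G$-submodule on which $H$ acts trivially.

Next put $W=(k^b)^a$ and define linear maps $B_i:W\to W_i$, $i\in I$, as follows:
\begin{enumerate}
\item $B_\infty$ is the projection onto the quotient of $W$ by the diagonal $\{(h,\dots,h)\}$;
\item $B_i(w_1,\dots,w_a)=w_i$ for $1\le i\le a$;
\item $B_0(w_1,\dots,w_a)=L_1w_1+\dots+L_aw_a$.
\end{enumerate}
The group $G$ acts trivially on $W$ and on the $W_i$. Let $Q$ be the quotient of the $G$-module
$$(W^*\otimes S^pN)\ \oplus\ \bigoplus_{i\in I}(W_i^*\otimes Z_i\otimes M_i)$$
by the submodule spanned by the elements
$$B_i^*\omega\otimes\zeta-\omega\otimes\zeta\otimes1\qquad(\omega\in W_i^*,\ \zeta\in Z_i),$$
where $1\in M_i$ is the identity operator. Finally, define $U$ by
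$$U^*=N\oplus N\oplus Q^*.$$
Thus $k[U]=A\otimes S(Q^*)$, where $A=S(N\oplus N)$. The invariants of $H$ that have degree one in $Q^*$ form the space $\Hom_H(Q,A)$.

Restriction to the first summand turns an element of $\Hom_H(Q,A)$ into an $H$-linear map $f:S^pN\to A\otimes W$. We call the maps obtained in this way {\it admissible}.

\begin{lem}\label{adm}
An $H$-linear map $f:S^pN\to A\otimes W$ is admissible if and only if
$$B_if(Z_i)\subseteq u_i^{p-1}\bigl(A^{[i]}\otimes W_i\bigr)\quad\mbox{for all } i\in I.$$
\end{lem}
\demo
By the definition of $Q$, the map $f$ is admissible if and only if for each $i$ there is an $H$-linear map $Z_i\otimes M_i\to A\otimes W_i$ with $\zeta\otimes1\mapsto B_if(\zeta)$. The module $Z_i$ is trivial. The module $M_i$ is free over $k[u_i]/(u_i^p)$ and is killed by the other $u_j$. So an $H$-linear map on $Z_i\otimes M_i$ is given by choosing arbitrary images in $A^{[i]}\otimes W_i$ for the elements of a free basis. Since $u_i$ kills the nonzero element $1\in M_i$, this element is $u_i^{p-1}$ applied to a member of some free basis of $M_i$. The claim follows.
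\edemo

We read off solutions of our system by a specialization. Put
$$R=k[t][y_1,y_2],\qquad \xi_0=(1,0),\quad \xi_\infty=(0,1),\quad \xi_i=(1,t_i)\quad(1\le i\le a).$$
Let $H$ act on $R$ by the $k[t]$-linear derivations
$$u_i=\xi_{i1}\,\partial/\partial y_1+\xi_{i2}\,\partial/\partial y_2.$$
Define an algebra homomorphism $\pi:A\to R$ on the $j$-th copy of $N$, $j=1,2$, by
$$y\mapsto y_j,\qquad x_i\mapsto\xi_{ij},\qquad z_{i,s}\mapsto0\quad(s\ge2),\qquad M_i'\mapsto0.$$
A check on these generators shows that $\pi$ commutes with every $u_i$. It does not raise degrees. We write $t^p$ for $(t_2^p,\dots,t_a^p)$.

\begin{lem}\label{down}
If $f$ is admissible, then $\pi f(x_\infty^p)=(h_f,\dots,h_f)$ for a vector $h_f\in R^b$ with $L(t^p)h_f=0$.
\end{lem}
\demo
Put $\kappa_i=\pi f(x_i^p)\in R\otimes W$ for $i\in I$. Any two of the vectors $\xi_j$ are linearly independent over $k(t)$. So an element of $R^{[i]}$ is killed by both partial derivatives, and hence by $u_i$. Lemma \ref{adm} now gives
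\begin{equation}\label{B}
B_i\kappa_i=0\qquad(i\in I).
\end{equation}

Fix $i$ with $1\le i\le a$ and consider the derivation
$$u=u_i-u_0-t_iu_\infty$$
of $S(N)\otimes k[t]$. It satisfies $u^p=0$ and $u(y)=x_i-x_0-t_ix_\infty$. On $R$ the same operator is zero. The $k[t]$-linear extension of $\pi f$ commutes with $u$. By Lemma \ref{hoch},
$$0=u^{p-1}\,\pi f\bigl(y^{p-1}u(y)\bigr)=-\pi f\bigl((x_i-x_0-t_ix_\infty)^p\bigr),$$
that is,
\begin{equation}\label{lin}
\kappa_i=\kappa_0+t_i^p\kappa_\infty.
\end{equation}

By (\ref{B}) for $i=\infty$, we have $\kappa_\infty=(h_f,\dots,h_f)$ for some $h_f$. By (\ref{B}) and (\ref{lin}) for $1\le i\le a$, the $i$-th component of $\kappa_0$ is $-t_i^ph_f$. Then (\ref{B}) for $i=0$ reads $\sum_it_i^pL_ih_f=0$.
\edemo

\begin{lem}\label{up}
There is an admissible map $f$ with $\ell(h_f)=1$.
\end{lem}
\demo
For $j=1,2$, let $\iota_j:N\to A$ be the projection onto $N'$ given by (\ref{split}), followed by the inclusion in the $j$-th copy of $N$. These maps are $H$-linear. The elements
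$$X_{ij}=\iota_j(x_i)^p\qquad(i\in I,\ j=1,2)$$
are algebraically independent, and they are invariant because they are $p$-th powers. Write
$$X_i=(X_{i1},X_{i2}),\qquad [i,l]=\det(X_i,X_l),\qquad \theta_i=\frac{[0,i]}{[i,\infty]}\quad(1\le i\le a).$$
Cramer's rule gives
\begin{equation}\label{cramer}
X_i=\frac{[i,\infty]}{[0,\infty]}\,(X_0+\theta_iX_\infty).
\end{equation}

Take $h$ as in property 1 of Proposition \ref{matrix}, and put $h'=h(\theta_2/\theta_1,\dots,\theta_a/\theta_1)$. Then $\sum_i\theta_iL_ih'=0$. For a pair $g=(g_1,g_2)$ of elements of $k(X)\otimes W$, write $X_i\cdot g=X_{i1}g_1+X_{i2}g_2$. Define $g$ by
$$X_0\cdot g=-(\theta_1h',\dots,\theta_ah'),\qquad X_\infty\cdot g=(h',\dots,h').$$
Then
\begin{equation}\label{Bg}
B_i(X_i\cdot g)=0\qquad(i\in I).
\end{equation}
For $i=0,\infty$ this is immediate, and for the other $i$ it follows from (\ref{cramer}).

The denominators of $g$ are products of the brackets $[0,\infty]$, $[0,1]$ and $[i,\infty]$, $1\le i\le a$. The map $\pi$ sends each of these brackets to $1$, and it sends $[0,i]$ to $t_i^p$. Multiply $g$ by a suitable product of the brackets occurring in the denominators. Then $g_1,g_2\in k[X]\otimes W$, the relations (\ref{Bg}) still hold, and
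\begin{equation}\label{value}
\pi(X_\infty\cdot g)=\bigl(h(t^p),\dots,h(t^p)\bigr).
\end{equation}

Define an $H$-linear map $f:S^pN\to A\otimes W$ by
$$f(q)=(S^p\iota_1)(q)\,g_1+(S^p\iota_2)(q)\,g_2.$$
We check the condition of Lemma \ref{adm}. The space $Z_i$ is spanned by the $p$-th powers of the elements of $M_i'$, which $f$ kills, and by the elements $z_{i,s}^p$. For $s=1$ we have $B_if(x_i^p)=B_i(X_i\cdot g)=0$. For $s\ge2$, Lemma \ref{hoch} gives
$$z_{i,s}^p=-u_i^{p-1}\bigl(z_{i,s-1}^{p-1}z_{i,s}\bigr),$$
and the element in brackets lies in $(S^pN)^{[i]}$. As $f$ is $H$-linear, $B_if(z_{i,s}^p)$ lies in $u_i^{p-1}(A^{[i]}\otimes W_i)$. So $f$ is admissible. By (\ref{value}), $h_f=h(t^p)$.
\edemo

\begin{theorem}\label{finite}
$\beta(\Gamma,U)\ge d^{2^m}$.
\end{theorem}
\demo
Put $D=\beta(\Gamma,U)$. The algebra $k[U]^H$ is graded by the degree in $Q^*$. Its components of degrees $0$ and $1$ are $A^H$ and $\Hom_H(Q,A)$. Hence $\Hom_H(Q,A)$ is generated over $A^H$ by maps whose values have degree at most $D$. Let $f_\nu$ be the corresponding admissible maps.

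For $\alpha\in A^H$ we have $h_{\alpha f}=\pi(\alpha)h_f$. So by Lemma \ref{up} the elements $\ell(h_{f_\nu})$ generate the unit ideal of $R$.

The ring $R$ is free over $k[t^p]$ with a basis of monomials $\mu$. Write
$$h_{f_\nu}=\sum_\mu\mu\,h_{\nu,\mu}(t^p),\qquad h_{\nu,\mu}\in k[t]^b.$$
The vectors $h_{\nu,\mu}$ have degree at most $D$, and Lemma \ref{down} gives $L(t)h_{\nu,\mu}=0$. Their first coordinates have no common zero, since taking $p$-th roots of such a zero would give a common zero of the $\ell(h_{f_\nu})$. By property 2 of Proposition \ref{matrix}, $D\ge d^{2^m}$.
\edemo

The last auxiliary result shows that $\sigma$ remains singly exponential.

\begin{prop}\label{sigma}
Let $V$ be a module over $G=\SL_2^r$ of degree at most $e$, where $e\ge1$, and put $e_0=2^re^{3r}$. Then $\sigma(G,V)\le e_0(pee_0)^r$.
\end{prop}
\demo
Let $v\in V$ be a point at which some homogeneous invariant of positive degree does not vanish. Then the closure $Y$ of the orbit $Gv$ does not contain $0$.

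A general affine subspace of codimension $\dim Y\le3r$ meets $Y$ in $\deg Y$ points, all of them in $Gv$. Its preimage in $G\subset k^{4r}$ is defined by $r$ quadrics and at most $3r$ equations of degree at most $e$. By the B\'ezout inequality, $\deg Y\le e_0$. A variety is cut out, as a set, by polynomials whose degrees do not exceed its own degree (see \cite{He} for both facts). So there is a polynomial of degree at most $e_0$ that vanishes on $Y$ but not at $0$. Let $T\subset k[V]$ be the $G$-module it generates. Every element of $T$ vanishes on $Y$, and evaluation at $0$ is a nonzero invariant $\eta\in T^*$. The weights of $T^*$ have coordinates of absolute value at most $ee_0$.

Choose a power $q$ of $p$ with $ee_0<q\le pee_0$. Let $\St=\bigotimes_iS^{q-1}E_i$ be the corresponding Steinberg module, of dimension $q^r$. Tensoring $\St$ with $q$-th Frobenius twists identifies the category of $G$-modules with a sum of blocks of that category (\cite{J}, II.10.5). Also $\Ext^1_G(k,k)=0$. Hence a simple module $L$ with $\Ext^1_G(L,\St)\ne0$ has a highest weight with some coordinate at least $2q-1$. No such weight occurs in $T^*\otimes\St$. Therefore
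$$\Ext^1_G(T^*/k\eta,\ \End\St)=\Ext^1_G\bigl((T^*/k\eta)\otimes\St,\ \St\bigr)=0.$$

So there is a $G$-linear map $T^*\to\End\St$ that sends $\eta$ to the identity. Composing it with the determinant gives an invariant element of $S^{q^r}T$. The image of this element in $k[V]$ is an invariant of degree at most $e_0q^r$ that equals $0$ at $v$ and $1$ at $0$. One of its homogeneous components of positive degree does not vanish at $v$.
\edemo

We can now put the pieces together.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$. There is a constant $c$, depending only on $p$, with the following property. For every $m\ge1$ there is $r\le cm$ such that for every $d\ge2$ the group $G=\SL_2^r$ has a faithful module $V$ satisfying
\begin{enumerate}
\item $V$ has degree at most $2p^2$, and $\dim V\le c\,d\,m^{p+2}$;
\item $\sigma(G,V)\le c^{m^2}$;
\item $\beta(G,V)\ge d^{2^m}$.
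\end{enumerate}
\end{theorem}
\demo
Take $V=P\oplus U$. It is faithful because it contains every $E_i$. Statement 3 follows from Proposition \ref{transfer} and Theorem \ref{finite}.

The modules $P$, $N$, $S^pN$ and $Z_i\otimes M_i$ have degrees at most $p$, $2(p-1)$, $2p(p-1)$ and $2(p^2-1)$, respectively. So $V$ has degree at most $2p^2$. Further,
$$\dim P=4r,\qquad\dim N\le rp^2,\qquad\dim(Z_i\otimes M_i)\le p^4,$$
and both $\dim W$ and $\sum_i\dim W_i$ are at most $Cdm^2$. Hence $\dim Q\le c\,d\,m^{p+2}$, and statement 1 follows.

Statement 2 is Proposition \ref{sigma} with $e=2p^2$.
\edemo

For $d=2$, any fixed polynomial in $\dim V$ and $\sigma(G,V)$ is at most $2^{O(m^2)}$, while $\beta(G,V)\ge2^{2^m}$. This answers the first part of Question \ref{mainque}. In particular, Theorem \ref{derksen} is false in every positive characteristic, even for connected semisimple groups.

If instead $m$ is fixed and $d\to\infty$, the group does not change and $\sigma(G,V)$ stays bounded. Meanwhile $\beta(G,V)$ is unbounded and is at least a constant multiple of $(\dim V)^{2^m}$.

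\section{Counterexample for finite group schemes}

Theorem \ref{finite} already answers the second part of Question \ref{mainque}. With $m$ fixed, it also shows that no bound of the form $\beta(\Gamma,U)\le C(\Gamma)\dim U$ holds for $\Gamma=\alpha_p^r$ when $r$ is large. If the module is not required to extend to $\SL_2^r$, there is a much smaller example.

\begin{exa}\label{example}\rm
Take the matrices $L_1,\dots,L_a$ of Proposition \ref{matrix} with $d=2$. Put
$$A=k[x_1,\dots,x_a,y_1,\dots,y_b],\qquad L(x)=x_1L_1+\dots+x_aL_a,$$
and define derivations of $A$ by
$$u_i=\sum_{j=1}^bL(x)_{ij}\,\frac{\partial}{\partial y_j}\qquad(1\le i\le b').$$
They preserve degrees and commute with each other. Each $u_i^p$ is a derivation that vanishes on the generators, so $u_i^p=0$. Thus $A=k[V]$ for a module $V$ over $G=\alpha_p^{b'}$, and
$$n=a+b\le Cm,\qquad |G|\le p^{Cm}.$$
The elements $x_i$ and $y_j^p$ are invariant, so $\sigma(G,V)\le p$.

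Every $u_i$ lowers the degree in $y$ by one. Hence $A^G$ is graded by this degree. Its component of degree $0$ is $k[x]$. Its component of degree $1$ consists of the sums $\sum h_j(x)y_j$ with $L(x)h=0$. So the solutions of $L(x)h=0$ are generated over $k[x]$ by solutions of degree at most $\beta(G,V)$.

Homogenizing the solution from property 1 of Proposition \ref{matrix} gives a solution whose first coordinate is a power of $x_1$. Therefore, after the substitution $x_1=1$, the first coordinates of the generating solutions generate the unit ideal. By property 2,
$$\beta(G,V)\ge2^{2^m},\qquad\mbox{whereas}\qquad n\,|G|\le Cm\,p^{Cm}.$$
\end{exa}

Thus Theorem \ref{symonds} fails for commutative group schemes of height one. Passing to $p$-th powers as in \cite{AT} shows that, in height one, this example has the largest possible order of growth.

\begin{prop}\label{upper}
If $G$ is an infinitesimal group scheme of height one, then
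$$\beta(G,V)\le p\,(2n^3p^n)^{2^n}+np.$$
\end{prop}
\demo
Write $k[V]=k[x_1,\dots,x_n]$. The invariants are the common kernel of at most $n^2$ degree-preserving derivations. These are linear over $B=k[x_1^p,\dots,x_n^p]$. The monomials with all exponents less than $p$ form a basis of $k[V]$ over $B$. So $k[V]^G$ is the kernel of a matrix over $B$ with at most $n^2p^n$ rows, whose entries have degree at most $n$ in the variables $x_i^p$.

By Hermann's bound (see \cite{As}, \S3), the kernel of a matrix with $l$ rows and entries of degree at most $e$ in $n$ variables is generated in degrees at most $(2le)^{2^n}$. The resulting generators, together with the $x_i^p$, generate the algebra $k[V]^G$ and satisfy the stated bound.
\edemo

So for fixed $p$, the maximum of $\log\log\beta(G,V)$ over all group schemes of height one and all modules of dimension $n$ lies, for large $n$, between two positive constant multiples of $n$.

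\section{Conclusion}

Theorem \ref{main} and Example \ref{example} show that in characteristic $p$ the common zeros of the invariants can be defined in low degree while the generators need doubly exponential degree. For a fixed group we obtained only polynomial lower bounds, with an exponent that grows exponentially with the rank. This leaves the following problem.

\begin{que}
Fix a reductive group $G$ in characteristic $p$ and a finite set of weights. Is $\beta(G,V)$ bounded by a polynomial in $\dim V$ for the modules $V$ whose weights lie in this set?
\end{que}

\end{document}
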